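\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\fchar{\mathrm{char}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and elliptic curves]
{Hyperelliptic jacobians and automorphisms of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin proved that, in characteristic $\ne 2$, the jacobian of the curve $y^2=f(x)$ has geometric endomorphism ring $\Z$ if $f$ has degree $n\ge 5$ and Galois group $\Sn$ or $\An$, provided that $n\ge 7$ in characteristic $3$. We give a short proof that treats all degrees and characteristics together and uses no character theory. If the jacobian had further endomorphisms, then a $3$-cycle would produce an elliptic curve with at least $12$ automorphisms, and with at least $24$ when $n\ge 7$.
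\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)$ be a separable polynomial of degree $n\ge 5$ over a field $K$ of characteristic $\ne 2$, and let $J(C_f)$ be the jacobian of the hyperelliptic curve
$$C_f: y^2=f(x).$$
Suppose that the Galois group $\Gal(f)$ is $\Sn$ or $\An$. Zarhin \cite{ZarhinMRL} showed that $J(C_f)$ either has geometric endomorphism ring $\Z$ or is supersingular. For $n\ge 9$ he excluded the second possibility in \cite{ZarhinMRL2,ZarhinMMJ}, using the representation theory of $\An$ and of its double cover. The main theorem of \cite{ZarhinNS} excludes it for $n=7,8$, and for $n=5,6$ in characteristic $>3$.

The only earlier proof of that theorem known to us is the original one. It passes to a subgroup $\PSL_2(\F_q)$ of $\Gal(f)$ with $q=5$ or $7$, and realizes the endomorphism algebra of a supersingular $J(C_f)$ as a simple factor of the rational group algebra of a central extension. A contradiction is then drawn from the classification of central extensions of $\PSL_2(\F_q)$, the character table of $\SL_2(\F_q)$, and Janusz's determination \cite{J} of the simple factors of $\Q[\SL_2(\F_q)]$, whose ramification is compared with that of the supersingular endomorphism algebra. Elkin \cite{Elkin} adapted this method to jacobians with real multiplication.

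Our aim is to replace all of these tools by one elementary fact: an elliptic curve has at most $6$ automorphisms in characteristic $\ne 2,3$, and at most $12$ in characteristic $3$. The link is that a $3$-cycle moves only a plane in the space of points of order $2$. A lift of the $3$-cycle to the endomorphism algebra therefore singles out an elliptic curve, on which its normalizer acts. The three permutations
$$(1\,2\,3),\qquad (1\,2)(4\,5),\qquad (4\,5)(6\,7)$$
then give too many automorphisms. The last one requires $n\ge 7$, and this accounts for the exception in characteristic $3$.

This argument, given in Section \ref{pmain2}, is the new part of the paper. Its two preparatory lemmas are due in substance to Zarhin. We prove both in Section \ref{pl}, so that neither the dichotomy of \cite{ZarhinMRL} nor any result of \cite{ZarhinNS} is assumed.

\section{Main result}
\label{mainr}

In what follows $K$ is a field with $\fchar(K)\ne 2$, $K_a$ is an algebraic closure of $K$, and $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$, the symbols $\End(X)$ and $\Aut(X)$ denote its ring of $K_a$-endomorphisms and the unit group of that ring. We put $\End^0(X)=\End(X)\otimes\Q$ and denote by $X_2$ the kernel of multiplication by $2$ on $X(K_a)$. Subalgebras always contain $1$.

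\begin{thm}[Zarhin]
\label{main}
Let $f(x)\in K[x]$ be a separable polynomial of degree $n$ with $\Gal(f)=\Sn$ or $\An$. Then $\End(J(C_f))=\Z$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge 7$;
\item[(ii)] $n=5$ or $6$, and $\fchar(K)\ne 3$.
\end{enumerate}
\end{thm}

The case $n\le 8$, $\fchar(K)>2$ is \cite[Theorem 2.1]{ZarhinNS}.

\begin{rem}
\label{odd}
It is enough to treat odd $n$ and $\Gal(f)=\An$. Indeed, let $n$ be even and let $\alpha$ be a root of $f$. Over $K(\alpha)$, the change of variables $x_1=1/(x-\alpha)$, $y_1=yx_1^{n/2}$ identifies $C_f$ with $C_h$, where $h(x_1)=x_1^nf(\alpha+1/x_1)$. The polynomial $h$ has degree $n-1$, and its roots are the $1/(\beta-\alpha)$, where $\beta$ runs through the other roots of $f$. Its Galois group over $K(\alpha)$ therefore contains $\A_{n-1}$, and $n-1$ satisfies the same condition (i) or (ii) as $n$. Once the degree is odd, an extension of the ground field of degree at most $2$ makes the Galois group alternating.
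\end{rem}

\begin{rem}
\label{points}
Let $n=2g+1\ge 5$ and $B=\{1,\dots,n\}$. The subsets of $B$ of even cardinality form, under symmetric difference, an $\F_2$-vector space $Q_B$ of dimension $2g$, on which $\Sn$ acts faithfully. If $\alpha_1,\dots,\alpha_n$ are the roots of $f$, then sending $w\in Q_B$ to the class of the divisor $\sum_{i\in w}\bigl((\alpha_i,0)-\infty\bigr)$ gives an isomorphism of Galois modules
$$Q_B\cong J(C_f)_2,$$
where $\Gal(K)$ acts on $Q_B$ through $\Gal(f)\subset\Sn$. This description is classical; see \cite[Ch.~IIIa, \S 2]{MumfordTheta} or \cite[Theorem 5.1]{ZarhinTexel}.
\end{rem}

By \cite[Ch.~III, Theorem 10.1]{Silverman}, every elliptic curve $E$ over $K_a$ satisfies
$$\#\Aut(E)\le 6 \ \text{ if } \fchar(K)\ne 3,\qquad
\#\Aut(E)\le 12 \ \text{ if } \fchar(K)=3.$$
These bounds and the two remarks reduce Theorem \ref{main} to the next statement, applied to $X=J(C_f)$.

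\begin{thm}
\label{main2}
Let $n=2g+1\ge 5$ and let $X$ be a $g$-dimensional abelian variety over $K$. Suppose that $X_2$ is identified with $Q_B$ in such a way that the image of $\Gal(K)$ in $\Aut(X_2)$ is $\An$. If $\End(X)\ne\Z$, then there is an elliptic curve $E$ over $K_a$ such that
\begin{enumerate}
\item[(a)] $\#\Aut(E)\ge 12$;
\item[(b)] $\#\Aut(E)\ge 24$ if $n\ge 7$.
\end{enumerate}
\end{thm}

Section \ref{pmain2} contains the proof of Theorem \ref{main2}.

\begin{rem}
The condition $\fchar(K)\ne 3$ in Theorem \ref{main}(ii) cannot be dropped. Counterexamples, along with a separate criterion for genus $2$ in characteristic $3$, are given in \cite[\S 6]{ZarhinNS}.
\end{rem}

We shall use the following standard facts about $X$ (see \cite[\S\S 18--19]{MumfordAV}). The Tate module $T=T_2(X)$ is a free $\Z_2$-module of rank $2g$ with $T/2T=X_2$. Put $V=V_2(X)=T\otimes_{\Z_2}\Q_2$. The ring $\End(X)$ is a free $\Z$-module of finite rank, on which $\Gal(K)$ acts through a finite quotient. The natural maps
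$$\End(X)/2\End(X)\to\End_{\F_2}(X_2),\qquad
\End^0(X)\otimes_{\Q}\Q_2\to\End_{\Q_2}(V)$$
are injective and Galois-equivariant, with $\Gal(K)$ acting on the targets by conjugation. We regard $\End^0(X)$ as a subring of $\End_{\Q_2}(V)$.

\section{Proof of Theorem \ref{main2}}
\label{pmain2}

Let $c=(i\,j\,k)$ be a $3$-cycle. For every $w\in Q_B$ the set $cw+w$ is contained in $\{i,j,k\}$, and each $2$-element subset of $\{i,j,k\}$ arises in this way. Thus
\begin{equation}
\label{plane}
(c-1)Q_B=\bigl\{\emptyset,\{i,j\},\{j,k\},\{i,k\}\bigr\},
\qquad \dim_{\F_2}(c-1)Q_B=2.
\end{equation}

We need two lemmas, the first of which serves to prove the second.

\begin{lem}
\label{very}
Let $n\ge 5$ be odd. The only subalgebras of $\End_{\F_2}(Q_B)$ normalized by $\An$ are $\F_2$ and $\End_{\F_2}(Q_B)$.
\end{lem}

\begin{lem}
\label{lift}
Let $X$ be as in Theorem \ref{main2}, with $\End(X)\ne\Z$. Then there is a finite subgroup $G\subset\End^0(X)^*$ preserving $T$ such that reduction modulo $2$ gives a surjection $\pi:G\to\An$ with $\ker(\pi)\subset\{\pm1\}$.
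\end{lem}

Their proofs are postponed to Section \ref{pl}.

\begin{proof}[Proof of Theorem \ref{main2} (modulo Lemma \ref{lift})]
{\bf Step 1. A plane.} Put $c=(1\,2\,3)$. Since $\ker(\pi)\subset\{\pm1\}$, there is exactly one $s\in G$ of order $3$ with $\pi(s)=c$. By uniqueness, an element $\gamma\in G$ commutes with $s$ if $\pi(\gamma)$ commutes with $c$, and conjugates $s$ to $s^{-1}$ if $\pi(\gamma)$ conjugates $c$ to $c^{-1}$.

Let $N$ be the normalizer of $\langle s\rangle$ in $G$. The idempotent
$$e=1-\tfrac13(1+s+s^2)\in\End^0(X)$$
commutes with $N$. It preserves $T$, because $3$ is a unit in $\Z_2$. Its reduction modulo $2$ is $c(c-1)$, which has rank $2$ by \eqref{plane}. Hence the direct summand $eT$ of $T$ has rank $2$. So $eV$ is an $N$-stable plane, on which $1+s+s^2=0$.

\smallskip
{\bf Step 2. An elliptic curve.} We use the standard construction of an isogeny factor from an idempotent (cf.\ \cite{KR}), arranged so that $N$ acts by automorphisms. Choose an integer $m>0$ such that $me\gamma\in\End(X)$ for all $\gamma\in N$. Let $X^N$ be the product of copies of $X$ indexed by $N$, and let $E$ be the image of the $K_a$-homomorphism
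$$\varphi=(me\gamma)_{\gamma\in N}:X\to X^N.$$
As $e$ commutes with $N$, the maps $\varphi$ and $e$ have the same kernel on $V$. Therefore $\varphi$ maps $eV$ isomorphically onto $\varphi(V)=V_2(E)$, and $E$ is an elliptic curve.

The group $N$ acts on $X^N$ by the permutations of coordinates
$$r_\delta:(x_\gamma)_{\gamma\in N}\mapsto(x_{\gamma\delta})_{\gamma\in N}
\qquad(\delta\in N),$$
and $r_\delta\varphi=\varphi\delta$ in $\Hom(X,X^N)\otimes\Q$. A positive multiple of $\delta$ is an isogeny of $X$, so $r_\delta(E)=E$. We obtain a homomorphism
$$N\to\Aut(E),\qquad \delta\mapsto\bar\delta=r_\delta|_E,$$
for which $\varphi:eV\to V_2(E)$ is an isomorphism of $N$-modules. In particular, $\bar s$ has order $3$, and $\bar\delta$ has order $4$ for every $\delta\in N$ with $\delta^2=-1$.

\smallskip
{\bf Step 3. Twelve automorphisms.} Choose $t\in G$ with $\pi(t)=(1\,2)(4\,5)$. Then $t^2=\pm1$ and $tst^{-1}=s^{-1}$. Thus $t\in N$, and $\bar t$ does not commute with $\bar s$. If $t^2=1$, then $(\bar t-1)(\bar t+1)=0$. Since $\End(E)$ has no zero divisors, this gives $\bar t=\pm1$, which does commute with $\bar s$. Hence $t^2=-1$. The group $\Aut(E)$ thus contains elements of orders $3$ and $4$, and (a) follows.

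\smallskip
{\bf Step 4. Twenty-four automorphisms.} Let $n\ge 7$. The permutations $(1\,2)(4\,5)$ and $(4\,5)(6\,7)$ are conjugate in $\An$, so $t$ has a conjugate $u$ in $G$ with $\pi(u)=(4\,5)(6\,7)$. Then $u^2=-1$ and $u$ commutes with $s$. Hence $u\in N$, and $\bar s\bar u$ generates a cyclic subgroup of order $12$ in $\Aut(E)$. This subgroup is proper, because $\Aut(E)$ is not commutative by Step 3. This gives (b).
\end{proof}

\section{Proof of Lemmas \ref{very} and \ref{lift}}
\label{pl}

Lemma \ref{very} was first proved in \cite{ZarhinMRL}; in Zarhin's terminology it says that $Q_B$ is {\sl very simple}. We follow his Clifford-type argument, shortening its beginning and its end by means of \eqref{plane}.

\begin{proof}[Proof of Lemma \ref{very}]
Let $w\in Q_B$ be nonzero. Since $n$ is odd, we can choose $i\in w$ and $j\in B\setminus w$. A $3$-cycle $c=(i\,j\,k)$ moves $w$, so $cw+w$ is a $2$-element set by \eqref{plane}. The $2$-element sets form a single $\An$-orbit and span $Q_B$. Hence $Q_B$ is a simple $\An$-module. An endomorphism of this module preserves the planes \eqref{plane} attached to $(1\,2\,3)$ and $(1\,2\,4)$, and so preserves the line in which they meet. It thus has an eigenvalue in $\F_2$, and by simplicity it is a scalar:
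\begin{equation}
\label{schur}
\End_{\An}(Q_B)=\F_2.
\end{equation}

Now let $R$ be a subalgebra normalized by $\An$, and let $U\subset Q_B$ be a simple $R$-submodule. The translates $\sigma U$ ($\sigma\in\An$) are simple $R$-modules. Their sum is $\An$-stable, hence equal to $Q_B$. So $R$ has a faithful semisimple module and is a semisimple algebra. Its center is a product of $r$ finite fields, where $r\le\dim Q_B<n$. The simple group $\An$ has order greater than $r!$, so it preserves each of these fields. It acts trivially on each of them, since their automorphism groups are cyclic. By \eqref{schur}, the center of $R$ is $\F_2$. Wedderburn's theorems now give $R\cong\M_d(\F_2)$ with $d=\dim U$.

If $d\le 2$, then $\Aut(R)\cong\GL(d,\F_2)$ has order at most $6$. Hence $\An$ acts trivially on $R$, and $R=\F_2$ by \eqref{schur}.

If $d\ge 3$, then by \eqref{plane} every $3$-cycle $c$ fixes a nonzero vector of $U$. The simple $R$-modules $U$ and $cU$ then intersect nontrivially, so they coincide. As the $3$-cycles generate $\An$, we get $U=Q_B$. Thus $d=\dim Q_B$ and $R=\End_{\F_2}(Q_B)$.
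\end{proof}

Lemma \ref{lift} is a variant of part of \cite[Theorem 3.3]{ZarhinNS}, and the use of the Skolem--Noether theorem, Minkowski's lemma and very simplicity comes from there. The proof becomes shorter if one takes for $G$ the commutator subgroup of the whole Galois image.

Minkowski's lemma states that an element of finite order in $1+4\End_{\Z_2}(T)$ equals $1$. (Otherwise a power of it has prime order $\ell$. Write that power as $1+2^ka$ with $k\ge 2$ and $a\not\equiv0\bmod 2$. The binomial formula gives $\ell a\equiv0\bmod 4$, which is impossible.)

\begin{proof}[Proof of Lemma \ref{lift}]
Put $D=\End^0(X)$. The subalgebra $\End(X)/2\End(X)$ of $\End_{\F_2}(X_2)$ is normalized by $\An$, and its dimension is the rank of $\End(X)$, which exceeds $1$. By Lemma \ref{very} this rank is $(2g)^2$. Comparing dimensions, we get
$$D\otimes_{\Q}\Q_2=\End_{\Q_2}(V).$$
Consequently $D$ is a central simple $\Q$-algebra, and its centralizer in $\End_{\Q_2}(V)$ consists of scalars.

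Let $H$ be the image of $\Gal(K)$ in $\Aut_{\Z_2}(T)$, and let $G=[H,H]$ be the subgroup generated by its commutators. Since $\An$ is perfect, reduction modulo $2$ gives a surjection $\pi:G\to\An$.

\smallskip
{\sl The group $G$ lies in $D^*$.} Every $h\in H$ normalizes $D$. By the Skolem--Noether theorem, it acts on $D$ as conjugation by some $w_h\in D^*$. Then $w_h^{-1}h$ centralizes $D$, so it is a scalar. Therefore $[h,h']=[w_h,w_{h'}]\in D^*$ for all $h,h'\in H$.

\smallskip
{\sl The group $G$ is finite.} It acts on $D$ through a finite quotient. The kernel of this action consists of scalars of determinant $1$, and there are at most $2g$ of those.

\smallskip
{\sl The kernel $Z$ of $\pi$ lies in $\{\pm1\}$.} Write each $z\in Z$ as $z=1-2e_z$ with $e_z\in\End_{\Z_2}(T)$. The element $z^2=1+4(e_z^2-e_z)$ has finite order, so Minkowski's lemma gives $z^2=1$ and $e_z^2=e_z$. In particular, $Z$ is commutative. The $e_z$ are thus commuting idempotents, and $G$ permutes them by conjugation. Their reductions modulo $2$ generate a commutative subalgebra of $\End_{\F_2}(X_2)$ normalized by $\An$. By Lemma \ref{very}, this subalgebra is $\F_2$. Hence, for each $z$, one of the idempotents $e_z$ and $1-e_z$ is divisible by $2$ in $\End_{\Z_2}(T)$. Being equal to all of its powers, it is divisible by every power of $2$, so it is zero. This means that $z=\pm1$.
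\end{proof}

\begin{thebibliography}{99}

\bibitem{Elkin} A. Elkin, {\em Hyperelliptic jacobians with real multiplication}. J. Number Theory {\bf 117} (2006), 53--86; arXiv:math/0403553.

\bibitem{J} G. J. Janusz, {\em Simple components of $\Q[\SL(2,q)]$}. Comm. Algebra {\bf 1} (1974), 1--22.

\bibitem{KR} E. Kani, M. Rosen, {\em Idempotent relations and factors of Jacobians}. Math. Ann. {\bf 284} (1989), 307--327.

\bibitem{MumfordAV} D. Mumford, Abelian varieties, 2nd edition. Oxford University Press, London, 1974.

\bibitem{MumfordTheta} D. Mumford, Tata lectures on theta II. Progress in Math. {\bf 43}, Birkh\"auser, Boston, 1984.

\bibitem{Silverman} J. H. Silverman, The arithmetic of elliptic curves, 2nd edition. Graduate Texts in Math. {\bf 106}, Springer, 2009.

\bibitem{ZarhinMRL} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication}. Math. Res. Letters {\bf 7} (2000), 123--132; arXiv:math/9909052.

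\bibitem{ZarhinTexel} Yu. G. Zarhin, {\em Hyperelliptic jacobians and modular representations}. In: Moduli of abelian varieties (C. Faber, G. van der Geer, F. Oort, eds.), Progress in Math. {\bf 195}, Birkh\"auser, 2001, 473--490.

\bibitem{ZarhinMRL2} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex multiplication in positive characteristic}. Math. Res. Letters {\bf 8} (2001), 429--435; arXiv:math/0101050.

\bibitem{ZarhinMMJ} Yu. G. Zarhin, {\em Very simple $2$-adic representations and hyperelliptic jacobians}. Moscow Math. J. {\bf 2} (2002), 403--431.

\bibitem{ZarhinNS} Yu. G. Zarhin, {\em Non-supersingular hyperelliptic jacobians}. Bull. Soc. Math. France {\bf 132} (2004), 617--634; arXiv:math/0311137. Numbered references are to the arXiv text.

\end{thebibliography}

\end{document}
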